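\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remarks}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\Op}{\mathbf{O}_p}

\begin{document}
\title{Huppert's Conjecture for direct powers of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C15, 20D05, 20C30}
\keywords{character degrees, alternating groups, direct powers, large sieve}

\begin{abstract}
For all $n$ outside a set of density zero, we show that every direct power of $\Alt_n$ is determined, up to an abelian direct factor, by its set of irreducible character degrees. We also show that no solvable group has the degree set of a direct product of large alternating groups.
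\end{abstract}
\maketitle

\section{Introduction}

All groups are finite, and $\cd(G)=\{\chi(1)\mid\chi\in\Irr(G)\}$. Huppert \cite{Hupp} conjectured that if $H$ is nonabelian simple and $\cd(G)=\cd(H)$, then $G\cong H\times A$ with $A$ abelian. Bessenrodt, Tong-Viet and Zhang \cite{BTZ} proved this for alternating groups. It is also known for sporadic and exceptional groups \cite{TV,Vas}, although a counterexample to the general statement has been announced \cite{Zheng}.

For merely perfect $H$ the degree set can say very little, since it may be the degree set of a solvable or even a nilpotent group \cite{Nav,NR}. The first case between these extremes is that of characteristically simple groups. We prove the following.

\begin{theorem}\label{th:main}
There is a set $\mathcal R$ of positive integers of density one such that the following holds for all $n\in\mathcal R$ and all $k\ge1$. If $\cd(G)=\cd(\Alt_n^k)$, then $G\cong\Alt_n^k\times A$ with $A$ abelian.
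\end{theorem}

The set $\mathcal R$ does not depend on $k$. It consists of the sufficiently large integers that are regular in the sense of Section~\ref{sec:prelim}. Our second result needs no arithmetic condition, and allows factors of different degrees.

\begin{theorem}\label{th:nonsolvable}
There is a constant $N_0$ with the following property. Suppose that the generalized Fitting subgroup of $H$ is a nontrivial direct product of alternating groups of degrees at least $N_0$. If $\cd(G)=\cd(H)$, then $G$ is nonsolvable.
\end{theorem}

The proof in \cite{BTZ} repeatedly produces a number that falls into a gap of $\cd(\Alt_n)$. The set $\cd(\Alt_n^k)$ consists of all products of $k$ degrees, and these gaps fill up as $k$ grows. We use convexity instead. Let $v_p$ be the $p$-adic valuation, let $\bv(d)=(v_p(d))_p$, and let $\Pol(G)$ be the convex hull of $\{\bv(d)\mid d\in\cd(G)\}$. Then $\Pol(\Alt_n^k)=k\Pol(\Alt_n)$. The proof of Theorem~\ref{th:main} has four steps.

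\smallskip
{\bf Step 1:} No degree of $\Alt_n$ is highly divisible by many small primes at once, whereas the degrees of solvable groups behave in the opposite way.

\smallskip
{\bf Step 2:} The only large nonabelian composition factor of $G$ is $\Alt_n$.

\smallskip
{\bf Step 3:} The components of $G$ of type $\Alt_n$ can be subtracted from $\Pol(G)$ without error, and there are exactly $k$ of them.

\smallskip
{\bf Step 4:} The group $G$ induces only inner automorphisms on their product.

\begin{remark}
(1) We use only the hypothesis $\Pol(G)=k\Pol(\Alt_n)$. So $\Alt_n^k$ is determined by its extreme degrees alone. For $k=1$ and $n\in\mathcal R$, this strengthens the theorem of \cite{BTZ}.

(2) The earlier characterizations of direct products of simple groups that we know of, such as \cite{KK}, assume the group order or the multiplicities of the degrees.

(3) Theorem~\ref{th:main} falls short of covering all large $n$. The main obstacle is that we cannot exclude a chief factor $\Alt_m^t$ with $m$ slightly larger than $n$ when $n+1,\dots,m$ have only small prime divisors. We also do not determine $G$ when the factors have different degrees.

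(4) As in \cite{BTZ}, the classification of finite simple groups enters together with the description of prime power degrees in \cite{BBOO}. The partition used in Step~4 is the one that Tong-Viet proposed, and Debaene used, to separate $\cd(\Sym_n)$ from $\cd(\Alt_n)$; see \cite[Section~1]{BTZ}.
\end{remark}

Section~\ref{sec:prelim} contains background material, and Section~\ref{sec:degrees} the arithmetic of $\cd(\Alt_n)$. Theorem~\ref{th:nonsolvable} is proved in Section~\ref{sec:solvable}. Section~\ref{sec:cf} carries out Step~2, and Section~\ref{sec:components} supplies the tools for Step~3. The proof of Theorem~\ref{th:main} is completed in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $b(G)$ for the largest character degree, $\cl(G)$ for the class number and $\Fit(G)$ for the Fitting subgroup. Logarithms are natural, and $L=\log n$. Implied constants and the positive constants $c,c_0,C$ are absolute. For $Q\ge5$ put
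\[w_Q(d)=\sum_{Q<p\le2Q}v_p(d).\]

Let $s=\lfloor n/2\rfloor$. We call $n$ \emph{regular} if the following hold.
\begin{enumerate}[(R1)]
\item Each of $n-1,n,n+1$ has a prime divisor greater than $L^4$, and $n-1$ is not a prime power.
\item At least one integer in $(n,n+L]$, and at least four in $[s-L,s-2]$, have a prime divisor greater than $n^{1/3}$.
\item There is at least one prime in $(n,n+n^{0.3}]$, and there are at least four in $[s-n^{0.3},s-2]$.
\end{enumerate}

\begin{lemma}\label{lem:density}
The regular integers have density one.
\end{lemma}
\begin{proof}
Prime powers have density zero, and so do integers $m$ whose prime divisors are all at most $2(\log m)^4$. This gives (R1). By \cite{Selberg}, the prime number theorem holds in almost all intervals $[x,x+x^\theta]$ when $\theta>19/77$. This gives (R3).

For (R2) let $x<n\le2x$, and let $f(m)$ count the primes in $((2x)^{1/3},x^{2/5}]$ that divide $m$. Then $f(m)\le3$ for $m\le3x$, and $f$ has mean $\log(6/5)+o(1)$. No such prime divides two integers at distance at most $L$. So the covariance of $f$ at two such integers is at most $O(x^{-1/5})$. The sum of $f$ over either interval in (R2) therefore has mean of order $L$ and variance $O(L)$. Now apply Chebyshev's inequality.
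\end{proof}

We use Clifford theory as in \cite{Isaacs}. In particular, if $N\unlhd G$ and $\chi$ lies over $\theta\in\Irr(N)$, then $\chi(1)/\theta(1)$ divides $|G:N|$ and is divisible by the length of the orbit of $\theta$. If $\theta$ has inertia group $T$, then at most $\cl(T/N)$ characters lie over it. Moreover $\cl(G)\le\cl(N)\cl(G/N)$, and $\cl(Y)\le|G:Y|\cl(G)$ for $Y\le G$ \cite{Gal}.

\begin{lemma}\label{lem:extend}
Let $T_1^{t_1},\dots,T_l^{t_l}$ be some of the nonabelian factors of a chief series of $G$, with the $T_i$ simple. If $\theta_i\in\Irr(T_i)$ extends to $\Aut(T_i)$, then $\prod_i\theta_i(1)^{t_i}\in\cd(G)$.
\end{lemma}
\begin{proof}
If $T_i^{t_i}=M/N$, then $\theta_i\times\dots\times\theta_i$ extends to $G/N$ by \cite[Lemma~5]{BCLP}. Apply Gallagher's theorem \cite[Corollary~6.17]{Isaacs} down the series.
\end{proof}

The remaining lemmas concern permutation groups. The first is a variant of a standard coloring argument; compare \cite{Dolfi}.

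\begin{lemma}\label{lem:color}
Let $y\ge2$ and $N\ge5$. Let $Y$ be a permutation group with no section $\Alt_u$ for $u>y(N-1)$. Then the points have a coloring with at most $N$ colors whose stabilizer in $Y$ has no element of prime order greater than $y$.
\end{lemma}
\begin{proof}
Call such a coloring good. We may assume that $Y$ is transitive. We show by induction on the degree that there are $N$ good colorings in distinct $Y$-orbits. This is clear in degree one.

Otherwise choose a system of $u\ge2$ blocks on which $Y$ acts primitively. If the induced group does not contain $\Alt_u$, some coloring of the blocks with at most four colors has trivial stabilizer \cite{Dolfi,Seress}. If it contains $\Alt_u$, color the blocks with at most $N-1$ colors, using each at most $y$ times. In both cases we may take the colors used to form a proper interval of $\mathbb Z/N$. The $N$ translates of this coloring are good and use distinct sets of colors.

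By induction, one block has $N$ inequivalent good colorings for the group induced on it. Index them by $\mathbb Z/N$ and transport them to every block by elements of $Y$. Substituting them into the $N$ colorings of the block system gives the required colorings.
\end{proof}

\begin{lemma}\label{lem:abelian}
For $Q\ge5$, a subgroup of $\Sym_t$ has at most $C(t-1)(\log Q)/Q$ composition factors of prime order greater than $Q$.
\end{lemma}
\begin{proof}
A primitive group with such a factor has degree $t>Q$, and its composition length is $O(\log t)$ by \cite{GPRV}. So the bound holds for primitive groups. The count is subadditive over orbits. For a transitive group with $a$ blocks, it is at most $a$ times the count for the group induced on a block, plus the count for the group induced on the set of blocks. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:classes}
If $n$ is large and $Y\le\Alt_n$, then $\cl(Y)\le e^{C\sqrt n}|\Alt_n:Y|^{0.9}$.
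\end{lemma}
\begin{proof}
A permutation group of degree $j$ has at most $2\cdot5^{j/3}$ classes \cite{GM}. Since $5^{1/3}<1.9^{0.9}$, we may assume that $|\Alt_n:Y|<1.9^n$. By \cite[Theorem~5.2A]{DM}, $Y$ then lies between the pointwise and setwise stabilizers of a set of size $j<n/2$. Hence $|\Alt_n:Y|\ge\binom nj\ge2^j$, and $\cl(Y)\le2\cdot5^{j/3}\cl(\Alt_{n-j})\le e^{C\sqrt n}2^{0.9j}$.
\end{proof}

\section{Character degrees of the alternating groups}\label{sec:degrees}

For $\lambda\vdash n$ we have $\chi^\lambda(1)=n!/H(\lambda)$, where $H(\lambda)$ is the product of the hook lengths. The restriction of $\chi^\lambda$ to $\Alt_n$ is irreducible unless $\lambda$ is self-conjugate. In that case it has two constituents, which $\Sym_n$ interchanges. The $e$-weight of $\lambda$ is the number of hook lengths divisible by $e$. It is also the number of rim $e$-hooks removed in passing to the $e$-core, so it is at most $n/e$.

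If $\lambda$ has Frobenius coordinates $(a_1,\dots,a_d\mid b_1,\dots,b_d)$, then $n=\sum(a_i+b_i+1)$, and its hook lengths are the following:
\begin{itemize}
\item the numbers $a_i+b_j+1$;
\item for each coordinate $x$, the numbers $x-y$ with $0\le y<x$, where $y$ is not a coordinate on the same side as $x$.
\end{itemize}

We need two deeper facts. For $p\ge5$, the group $\Alt_n$ has a character of $p$-defect zero \cite{GO}. For $n\ge10$, the only possible prime power degree of $\Alt_n$ other than $1$ is $n-1$ \cite[Theorem~5.1]{BBOO}.

Write $\lambda=(n-i,\nu)$ with $\nu\vdash i$. Evaluating the hooks in the first row gives
\begin{equation}\label{eq:row}
\chi^\lambda(1)=\frac{\chi^\nu(1)}{i!}\prod_{u=1}^i(n-i+u-\nu_u).
\end{equation}
The factors of the product are distinct positive integers in $[n-2i+1,n]$. If $\theta\in\Irr(\Alt_n)$ lies under $\chi^\lambda$, where $\lambda_1\ge\lambda_1'$, we call $i=n-\lambda_1$ the \emph{depth} of $\theta$.

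\begin{lemma}\label{lem:depth}
Let $n$ be large, let $\theta\in\Irr(\Alt_n)$ have depth $i$, and let $r$ be an odd prime.
\begin{enumerate}[(a)]
\item If $i\le n/3$, then $\theta(1)\ge\frac12\binom ni$.
\item We have $\log\theta(1)\ge c_0i$ and $v_r(\theta(1))\le2i/(r-1)+L$.
\item If $r\mid\theta(1)$, then $2i-1$ is at least the least nonnegative residue of $n$ modulo $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The product in \eqref{eq:row} is at least $\frac{n!}{(n-i)!}\bigl(1-\frac i{n-i}\bigr)$. So $\chi^\lambda(1)\ge\frac12\binom ni$ whenever $i\le n/3$, for any $n$. This proves (a).

By \eqref{eq:row}, $\theta(1)$ divides the product of the positive integers in $[n-2i+1,n]$. This gives (c) and the second part of (b).

If $\lambda_1\le n/(4e)$, then $\chi^\lambda(1)\ge n!/(2\lambda_1)^n\ge2^n$. Otherwise $\lambda$ contains a partition with first row $\lambda_1$ and $i'=\min\{i,\lfloor\lambda_1/2\rfloor\}\ge i/25$ further boxes. By the branching rule and the first paragraph, $\chi^\lambda(1)\ge(3/2)^{i'}$. Finally, $\theta(1)=\chi^\lambda(1)$ unless $i\ge(n-1)/2$, in which case a factor of $2$ is harmless.
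\end{proof}

The next lemma is the source of Step~1.

\begin{lemma}\label{lem:sieve}
For $Q\ge5$ and $\lambda\vdash n$,
\[w_Q(\chi^\lambda(1))\le C\bigl(nQ^{-1/3}+Q\sqrt n\bigr).\]
\end{lemma}
\begin{proof}
Let $\lambda=(a_1,\dots,a_d\mid b_1,\dots,b_d)$, so that $d\le\sqrt n$. Fix a prime $p\in(Q,2Q]$. For $j\in\mathbb Z/p$ let $\gamma_j$ be the number of boxes with content congruent to $j$. Then $\gamma_j-\gamma_{j+1}=\alpha_j-\beta_j$, where $\alpha_j$ counts the $a_i$ in the class $j$ and $\beta_j$ counts the numbers $-b_i-1$ in that class. In particular $|\gamma_0-n/p|\le2d$.

The $p$-weight of $\lambda$ is $\gamma_0-\frac12\sum_j(\gamma_j-\gamma_{j+1})^2$; see \cite[Proposition~2.1]{Fayers}. As $v_p(n!)\le n/(p-1)$, we obtain
\[v_p(\chi^\lambda(1))\le\frac n{p(p-1)}+2d+\sum_j\Bigl(\alpha_j-\frac dp\Bigr)^2+\sum_j\Bigl(\beta_j-\frac dp\Bigr)^2.\]
Summed over $p$, the first two terms contribute $O(n/Q+Q\sqrt n)$.

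The last two terms are treated alike, so consider the first of them. Put $X=\sqrt n\,Q^{2/3}$. At the cost of a factor of $2$, we may treat the $a_i<X$ and the $a_i\ge X$ separately, each centered at its own mean. At most $n/X$ of the $a_i$ are at least $X$, and they contribute at most $2Q(n/X)^2=2nQ^{-1/3}$ in all.

For the others we use the large sieve \cite{Mont}. If a set $B$ of integers lies in an interval of length $X$, and $B_{p,j}$ of its elements lie in the class $j$ modulo $p$, then
\[\sum_{p\le2Q}p\sum_j\bigl(B_{p,j}-|B|/p\bigr)^2\le(X+1+4Q^2)|B|.\]
So they contribute $O((X+Q^2)\sqrt n/Q)=O(nQ^{-1/3}+Q\sqrt n)$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $n$ be large and regular, and let $m\ne n$ satisfy $n/L^7\le m<n+n^{0.3}$. Then $\Alt_m$ has an irreducible character that extends to $\Sym_m$ and whose degree $d$ satisfies $\bv(d)\notin x\Pol(\Alt_n)$ for all $x>0$.
\end{lemma}
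\begin{proof}
We take $d=\chi^{(m-j,j)}(1)$ for a suitable small $j$. Thus
\[d=\frac{(m-2j+1)\cdot m(m-1)\cdots(m-j+2)}{j!}\le\binom mj.\]
It suffices to find a prime $r\mid d$ such that
\begin{equation}\label{eq:sep}
\log\theta(1)>v_r(\theta(1))\log d\qquad\text{for all $\theta\in\Irr(\Alt_n)$ with $r\mid\theta(1)$.}
\end{equation}
Indeed, if $\bv(d)$ were a nonnegative combination of the vectors $\bv(\theta(1))$, then \eqref{eq:sep} would give $\log d>v_r(d)\log d$. Below, $\theta$ is as in \eqref{eq:sep} and has depth $i$.

\smallskip
{\bf Case 1:} $m=n+\Delta$ with $\Delta\ge1$. By (R1) if $\Delta\le L$, and by (R2) otherwise, some integer in $(n,m]$ has a prime divisor $r>\Delta L^3$. Take $j=\Delta+1$. Then $r\mid d$ and $\log d\le3\Delta L$.

The residue of $n$ modulo $r$ is at least $r-\Delta$, so $i\ge r/3$ by Lemma~\ref{lem:depth}(c). Part (b) of that lemma gives $v_r(\theta(1))\le4Li/r$. Hence
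\[\frac{\log\theta(1)}{v_r(\theta(1))}\ge\frac{c_0r}{4L}>3\Delta L.\]

\smallskip
{\bf Case 2:} $m<n$. Put $\sigma=1$ if $m$ is even and $\sigma=2$ if $m$ is odd. We first find $j\le2n^{0.62}$ such that $r=(m+1-2j)/\sigma$ is prime and the residue of $n$ modulo $r$ is at least $2j$.

Let $K$ be an integer nearest to $n\sigma/m$, and put $\epsilon=n-Km/\sigma$. Then $\sigma\le K\le3L^7$, $|\epsilon|\le m/(2\sigma)$ and
\[n-Kr=\epsilon+\frac K\sigma(2j-1).\]
By \cite{BHP}, the interval $[x-x^{0.525},x]$ contains a prime for large $x$. So we can make $r$ prime with $j$ in either of the following two ranges.
\begin{itemize}
\item If $\epsilon<-n^{0.6}$, take $j\in[n^{0.55},2n^{0.55}]$. Then $-m/(2\sigma)\le n-Kr<0$, and the residue is at least $r-m/(2\sigma)\ge2j$.
\item Otherwise take $j\in[n^{0.62},2n^{0.62}]$. Either $K=\sigma$ and $\epsilon\ge1$, or $K/\sigma\ge3/2$. In both cases $2j\le n-Kr<r$.
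\end{itemize}

Now $r\mid d$, and $i\ge j+1$ by Lemma~\ref{lem:depth}(c). Note that $r\ge n/(3L^7)$. If $i\le n^{0.95}$, then $v_r(\theta(1))=1$ by \eqref{eq:row}, and $\theta(1)\ge\frac12\binom m{j+1}>d$. If $i>n^{0.95}$, then $\log\theta(1)\ge c_0n^{0.95}$, while $v_r(\theta(1))\log d\le3L^7\cdot jL$. So \eqref{eq:sep} holds.
\end{proof}

Let $\bv_y(d)=(v_p(d))_{p>y}$, and let $\Pol_y$ be the corresponding projection of $\Pol(\Alt_n)$. With $s=\lfloor n/2\rfloor$, define a self-conjugate partition of $n$ by
\[\lambda_0=(s\mid s)\quad\text{for $n$ odd},\qquad\lambda_0=(s-1,0\mid s-1,0)\quad\text{for $n$ even}.\]
Let $h$ be the odd one of $n-1$ and $n$. Then $\lambda_0$ has one hook of length $h$, and its other hooks have length at most $s$. It has two hooks of length $s$ and two of each length in $[2,s-2]$.

\begin{lemma}\label{lem:vertex}
Let $n$ be large and regular. Suppose that $\bv_2(\chi^{\lambda_0}(1))$ is a convex combination, with positive coefficients, of the vectors $\bv_2(\chi^\mu(1))$ for $\mu$ in a set $M$ of partitions of $n$. Then $M=\{\lambda_0\}$.
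\end{lemma}
\begin{proof}
We repeatedly use the following observation. If $r$ is an odd prime and $v_r(H(\mu))-v_r(H(\lambda_0))$ does not change sign on $M$, then it vanishes on $M$.

\smallskip
{\bf (a)} \emph{Each $\mu\in M$ has exactly two Frobenius coordinates $x_1,x_2\ge0.499n$.}

Put $X=n^{0.3}$, and choose a prime $p\in[s-X,s-2]$ by (R3). Since $\lambda_0$ has the maximal $p$-weight $2$, so does $\mu$. Thus $\mu$ arises from a partition of size at most $2X+1$ by adding two rim hooks. Hence at most four of its coordinates exceed $2X+1$. It follows that for all but $O(X)$ integers $y$, the number of hooks of length $y$ in $\mu$ equals the number of coordinates that are at least $y$.

Choose primes $p_1\in(0.499n,s-2)$ and $p_2\in(s+1,0.501n)$ such that $p_1$, $2p_1$ and $p_2$ avoid these exceptions. By the observation, $\mu$ has $p_2$-weight $0$ and $p_1$-weight $2$. So all its coordinates are less than $p_2$, and two of them are at least $p_1$. This proves (a).

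\smallskip
Put $\delta(\mu)=\max\{1,s-x_1,s-x_2\}$ and $\Delta=\max_{\mu\in M}\delta(\mu)$, so that $\Delta\le0.001n$. We have $x_1,x_2\le s+\delta(\mu)$, and the other coordinates of $\mu$ have sum at most $2\delta(\mu)$. For $\mu\in M\cup\{\lambda_0\}$, the multiset of hook lengths therefore agrees with two copies of $[1,s]$ outside the intervals
\[J_1=[1,4\Delta+1],\qquad J_2=[s-3\Delta,s+3\Delta+1],\qquad J_3=[2s-2\Delta+1,n].\]
Each of $x_1,x_2$ contributes each length in $J_2$ at most once. The only possible length in $J_3$ is $x_1+x_2+1$.

\smallskip
{\bf (b)} \emph{Let $0\le i\le3\Delta$ with $i\ne1$. If $s-i$ has a prime divisor $r>20\Delta$, then every $\mu\in M$ has $(s-i)$-weight $2$.}

The only possible multiples of $r$ in $J_1\cup J_2\cup J_3$ are $s-i$ and $2(s-i)$. So if $\mu$ has $(s-i)$-weight $z$, then
\[v_r(H(\mu))=2v_r(s!)+(z-2)v_r(s-i).\]
Here $z\le2$, with equality for $\lambda_0$, and the observation applies.

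\smallskip
{\bf (c)} \emph{We have $\Delta\le3L+3$.}

Suppose that $s-i$ has a prime divisor greater than $20\Delta$ for four values $i\in[2,I]$. We claim that $\Delta\le3I+3$. If not, take $\mu\in M$ with $x_1=s-\Delta$. For at least three of the four values we have $x_1+x_2+1\ne2(s-i)$. For these, (b) shows that $x_1$ contributes a hook of length $s-i>x_1$. So $\Delta-i-1$ is a coordinate on the side opposite to $x_1$. Hence $3(\Delta-I-1)\le2\Delta$, a contradiction.

Applying the claim with (R3) gives $\Delta\le3n^{0.3}+3$. Applying it again with (R2) gives (c).

\smallskip
By (R1) and (c), $h$ has a prime divisor $r>20\Delta$. For $y\in J_2$, the number $2y-h$ is odd and has absolute value less than $r$. So $h$ is the only multiple of $r$ in $J_1\cup J_2\cup J_3$. By the observation, every $\mu\in M$ has a hook of length $h$. Thus $x_1+x_2+1=h$, and $\mu$ is $(x_1\mid x_2)$ for odd $n$ and $(x_1,0\mid x_2,0)$ for even $n$.

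By (R1) we may also apply (b) with $i=0$. As $h$ is odd, both $x_1$ and $x_2$ contribute a hook of length $s$. This forces $x_1=x_2$, so $\mu=\lambda_0$.
\end{proof}

\section{Solvable groups}\label{sec:solvable}

We use the following theorem of Moret\'o and Wolf \cite[Theorem~A]{MW}.

\begin{lemma}\label{lem:MW}
If $G$ is solvable, then $|G:\Fit(G)|$ divides a product of at most $19$ elements of $\cd(G)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:nonsolvable}]
Let $E=\Alt_{n_1}\times\dots\times\Alt_{n_t}$ be the generalized Fitting subgroup of $H$, and put $M=\sum n_i$. Let $D$ be the least common multiple of $\cd(H)$, and suppose that $N_0\ge2Q\ge10$. Each factor of $E$ has characters of $p$-defect zero for all $p\ge5$. Hence
\[w_Q(D)\ge\sum_{Q<p\le2Q}\frac M{2p}\ge\frac{cM}{\log Q}.\]
The group $H/E$ embeds in $\Sym_2\wr\Sym_t$, so $w_Q(|H:E|)\le2t\le2M/N_0$. By Lemma~\ref{lem:sieve}, every $d\in\cd(H)$ satisfies
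\[w_Q(d)\le CM\bigl(Q^{-1/3}+QN_0^{-1/2}\bigr).\]
Choosing first $Q$ and then $N_0$ large, we get $20w_Q(d)<w_Q(D)$ for all $d\in\cd(H)$.

Suppose that $G$ is solvable. Every degree of the nilpotent group $\Fit(G)$ divides $b(\Fit(G))$, which in turn divides a degree of $G$. So $D$ divides $|G:\Fit(G)|\,b(\Fit(G))$. By Lemma~\ref{lem:MW}, $D$ divides a product of $20$ elements of $\cd(G)=\cd(H)$. This is a contradiction.
\end{proof}

\section{Nonabelian composition factors}\label{sec:cf}

From now on we assume that
\begin{equation}\label{eq:hyp}
n\text{ is large and regular},\qquad k\ge1,\qquad\Pol(G)=k\Pol(\Alt_n).
\end{equation}
Both $\log d$ and $v_p(d)$ are linear functions of $\bv(d)$. So \eqref{eq:hyp} has the following consequences.
\begin{enumerate}[(P1)]
\item We have $b(G)=b(\Alt_n)^k$.
\item For $p\ge5$, the largest value of $v_p$ on $\cd(G)$ is $kv_p(n!)$.
\item No degree of $G$ other than $1$ is a prime power. Here we use (R1) and \cite{BBOO}.
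\item No nonabelian composition factor of $G$ has order divisible by a prime greater than $n$. This follows from (P2) and the It\^o--Michler theorem.
\end{enumerate}

\begin{theorem}\label{th:factors}
Assume \eqref{eq:hyp}. Every nonabelian composition factor of $G$ is $\Alt_n$, an alternating group of degree less than $n/L^7$, a sporadic group or the Tits group.
\end{theorem}
\begin{proof}
Let $T^t$ be a nonabelian chief factor. If $T$ is of Lie type, its Steinberg character extends to $\Aut(T)$ \cite{Feit}. Then Lemma~\ref{lem:extend} contradicts (P3).

Suppose that $T=\Alt_m$ with $m\ge n/L^7$ and $m\ne n$. By (P4) and (R3) we have $m<n+n^{0.3}$. For $d$ as in Lemma~\ref{lem:cone}, Lemma~\ref{lem:extend} gives $d^t\in\cd(G)$. So $\bv(d)\in(k/t)\Pol(\Alt_n)$, a contradiction.
\end{proof}

\section{Components}\label{sec:components}

A component has \emph{type} $\Alt_n$ if its simple quotient is $\Alt_n$. We first show that composition factors $\Alt_n$ that do not come from components force very large degrees.

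\begin{lemma}\label{lem:large}
Let $n$ be large. Let $K$ be a group with no component of type $\Alt_n$ and with $u$ composition factors isomorphic to $\Alt_n$. Then $b(K)\ge|\Alt_n|^{u/2}e^{cnu}$.
\end{lemma}
\begin{proof}
Let $F=\Fit(K)$ and $V=F/\Phi(F)$, and let $t$ be the number of components of $K$. Let $u_1$ and $u_2$ count the composition factors $\Alt_n$ in $K/\Cen_K(V)$ and in $\Cen_K(F)$ respectively. Since $\Cen_K(V)/\Cen_K(F)$ is nilpotent, $u=u_1+u_2$.

The generalized Fitting subgroup of $K$ contains its centralizer, and outer automorphism groups of simple groups are solvable. So the $u_2$ factors all occur in the permutation group induced by $\Cen_K(F)$ on the components. Comparing powers of $2$ gives $t\ge nu_2/2$.

Write $V=V_3\times V_{3'}$. The group induced by $K$ on one of these two factors has at least $u_1/2$ composition factors $\Alt_n$. Let $R$ be a Sylow $5$-subgroup of that group if the factor is $V_3$, and a Sylow $3$-subgroup otherwise. Then $R$ acts faithfully and coprimely on the character group of that factor. By \cite{IsaacsOrb}, it has an orbit of length at least $|R|^{2/3}$. Hence some $\lambda\in\Irr(V)$ has a $K$-orbit of length $I\ge e^{c_1nu_1}$, where $c_1>0$ is absolute.

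For groups $Y\le T$ put $f(T,Y)=|T:Y|\sqrt{|Y|/\cl(Y)}$. Let $Y$ be the stabilizer of $\lambda$ in $K/F$. The characters of the inertia group over $\lambda$ number at most $\cl(Y)$, and their squared degrees sum to $|Y|$. So $b(K)\ge f(K/F,Y)$. Intersect $Y$ with a composition series of $K/F$. This gives a subgroup $Y_i$ of each composition factor $T_i$, with
\[\prod_i|T_i:Y_i|=I,\qquad f(K/F,Y)\ge\prod_if(T_i,Y_i).\]

We always have $f(T_i,Y_i)\ge|T_i:Y_i|$. If $T_i$ is nonabelian, then also $f(T_i,Y_i)^2\ge|T_i|/\cl(T_i)\ge8/5$, and so $f(T_i,Y_i)\ge1.2\,|T_i:Y_i|^{1/20}$. If $T_i=\Alt_n$, then Lemma~\ref{lem:classes} gives
\[f(T_i,Y_i)\ge|\Alt_n|^{1/2}e^{-C\sqrt n}|T_i:Y_i|^{1/20}.\]
At least $t$ of the nonabelian factors $T_i$ differ from $\Alt_n$. Therefore
\[b(K)\ge|\Alt_n|^{u/2}e^{-Cu\sqrt n}\,(1.2)^t\,I^{1/20},\]
and the bounds on $t$ and $I$ finish the proof.
\end{proof}

Assume \eqref{eq:hyp} again. Let $E$ be the product of the components of $G$ of type $\Alt_n$, and let $m\ge0$ be their number. Put
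\[Z=\mathbf Z(E),\qquad B=\Cen_G(E),\qquad K=B/Z,\]
and let $Y\le\Sym_m$ be the group induced by $G$ on these components. Then $Z$ is a $2$-group, $EB/Z=\Alt_n^m\times K$, and $G/EB$ embeds in $\Sym_2\wr\Sym_m$ with image $Y$ in $\Sym_m$. A component of $K$ lifts to a component of $B$, so $K$ has none of type $\Alt_n$. By (P1), $j=k-m$ satisfies
\begin{equation}\label{eq:bK}
j\ge0\qquad\text{and}\qquad b(K)\le b(\Alt_n)^j.
\end{equation}

Since $m$ may be far larger than $j$, we can afford no loss on the individual components when we remove them. The vertices of a facet of $\Pol_y$ are all equally good for the linear form defining that facet. We use them as colors to break the symmetry of $Y$. Put $N=\lfloor n/(3L)\rfloor$.

\begin{lemma}\label{lem:subtract}
Let $2\le y\le n/2$, and suppose that $Y$ has no section $\Alt_u$ with $u>y(N-1)$. Then $\bv_y(|Y|\psi(1))\in j\Pol_y$ for all $\psi\in\Irr(K)$.
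\end{lemma}
\begin{proof}
For a prime $p\in(n/2,n)$, the hook degree $\binom{n-1}{n-p}$ is divisible by $p$ and by no prime in $(n/2,p)$. Hence $\dim\Pol_y\ge N$. Also $0\in\Pol_y$, so $\Pol_y$ has full dimension in its linear span $U$.

Consider a facet of $\Pol_y$, given by an inequality $\ell\le a$ with $\ell$ linear on $U$. It has at least $N$ vertices. So there are $N$ characters of $\Alt_n$, of distinct degrees, whose vectors lie on this facet. Use them as the colors in Lemma~\ref{lem:color}. We obtain $\theta\in\Irr(\Alt_n^m)$ with $\ell(\bv_y(\theta(1)))=ma$, such that the image in $Y$ of its inertia group has no element of prime order greater than $y$.

Let $\chi\in\Irr(G/Z)$ lie over $\theta\times\psi$. The ratio $\chi(1)/(\theta(1)\psi(1))$ divides $|G:EB|$ and is divisible by the orbit length of $\theta$. For each $p>y$, its $p$-part is therefore that of $|Y|$. So $x=\bv_y(|Y|\psi(1))$ satisfies
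\[x+\bv_y(\theta(1))=\bv_y(\chi(1))\in k\Pol_y.\]
Hence $x\in U$ and $\ell(x)\le ja$. This holds for every facet, so $x\in j\Pol_y$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

By Lemma~\ref{lem:density}, Theorem~\ref{th:main} follows from the next result.

\begin{theorem}
Let $n$ be a sufficiently large regular integer, and let $k\ge1$. If $\Pol(G)=k\Pol(\Alt_n)$, then $G\cong\Alt_n^k\times A$ with $A$ abelian.
\end{theorem}
\begin{proof}
Keep the notation of Section~\ref{sec:components}. Put $Q=\sqrt n/L^3$ and $w=w_Q$. Let $W=w(n!)$, and let $\omega$ be the largest value of $w$ on $\cd(\Alt_n)$. The prime number theorem and Lemma~\ref{lem:sieve} give
\begin{equation}\label{eq:W}
W\ge cn/L,\qquad\omega=O(n/L^3).
\end{equation}
By (P4) and Bertrand's postulate, $Y$ has no section $\Alt_u$ with $u\ge2n$. So Lemma~\ref{lem:subtract} applies with $y=Q$, and yields
\begin{equation}\label{eq:small}
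w(|Y|)\le j\omega,\qquad w(d)\le j\omega\quad\text{for all }d\in\cd(K).
\end{equation}

\smallskip
{\bf (a)} \emph{We have $j=0$.}

For a prime $p\in(Q,2Q]$, the $p$-part of every degree of $G$ divides $|G:\Op(B)|\,b(\Op(B))$, and $\Op(B)\cong\Op(K)$. Summing over $p$ and using (P2), we get
\begin{equation}\label{eq:mass}
jW\le w(|Y|)+w(b(\Fit(K)))+w(|K:\Fit(K)|).
\end{equation}
By \eqref{eq:small}, each of the first two terms is at most $j\omega$. Let $R$ be the solvable radical of $K$. By Lemma~\ref{lem:MW} and \eqref{eq:small}, $w(|R:\Fit(K)|)\le19j\omega$. We bound $w(|K/R|)$ one kind of composition factor at a time, using Theorem~\ref{th:factors}.
\begin{itemize}
\item The factors $\Alt_n$ contribute $uW$, where $u$ is their number.
\item Sporadic groups, the Tits group, $\Alt_5$ and $\Alt_6$ contribute nothing, as $Q$ is large.
\item For $7\le a<n/L^7$, fill rows of length $\lceil\sqrt a\rceil+2$ in turn with $a$ boxes. The resulting partition is not self-conjugate, and all its hook lengths are less than $Q$. So $\Alt_a$ has a character $\theta$ that extends to $\Sym_a$ and satisfies $w(\theta(1))=w(|\Alt_a|)$. By Lemma~\ref{lem:extend} and \eqref{eq:small}, all these factors together contribute at most $j\omega$.
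\item Suppose that the socle of $K/R$ has $t$ simple factors. Then $2^t\le b(K)$, so $t\le jnL$ by \eqref{eq:bK}. The outer automorphism groups of these factors are $2$-groups. So the composition factors of $K/R$ of odd prime order occur in the permutation group induced on the $t$ factors. By Lemma~\ref{lem:abelian}, they contribute $O(jnL^2/Q)=O(j\sqrt nL^5)$.
\end{itemize}
Thus \eqref{eq:mass} gives $jW\le uW+22j\omega+O(j\sqrt nL^5)$. By \eqref{eq:W},
\[u\ge j(1-C/L^2).\]

On the other hand, Lemma~\ref{lem:large} and \eqref{eq:bK} give $|\Alt_n|^{u/2}e^{cnu}\le|\Alt_n|^{j/2}$. Hence
\[cnu\le\tfrac12(j-u)\log|\Alt_n|\le Cjn/L.\]
For large $n$, these two bounds on $u$ force $j=0$.

\smallskip
{\bf (b)} \emph{The group $K$ is abelian and $G/EB$ is a $2$-group.}

The first assertion follows from \eqref{eq:bK}. Since $j\Pol_y=\{0\}$, Lemma~\ref{lem:subtract} with $y=Q$ shows that $|Y|$ has no prime divisor greater than $Q$. Hence $Y$ has no section $\Alt_a$ with $a\ge2Q$. We may now apply the same lemma with $y=2$, and conclude that $Y$ is a $2$-group.

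\smallskip
{\bf (c)} \emph{We have $G=EB$.}

Let $\theta^+$ and $\theta^-$ be the constituents of $\chi^{\lambda_0}$ on $\Alt_n$, and let $d$ be their degree. The group $G/EB\le\Sym_2\wr\Sym_k$ acts faithfully on the $2^k$ characters $\theta^\pm\times\dots\times\theta^\pm\times1_K$ of $EB/Z$. If $G\ne EB$, one of them is not invariant. By (b), $2^ad^k\in\cd(G)$ for some $a\ge1$.

So $\bv(2^ad^k)/k$ is a convex combination of vectors $\bv(\theta(1))$ with $\theta\in\Irr(\Alt_n)$. On projecting to the odd primes, Lemma~\ref{lem:vertex} shows that only $\theta^+$ and $\theta^-$ can occur. Then $\bv(2^ad^k)=k\bv(d)$, which is false.

\smallskip
{\bf (d)} \emph{We have $Z=1$.}

By (b), $B'\le Z\le\mathbf Z(B)$. So $B$ is nilpotent and all its degrees are powers of $2$. Suppose that $1\ne\zeta\in\Irr(Z)$. The group $E$ is a central quotient of $(2\cdot\Alt_n)^k$. Take a basic spin character, of degree $2^{\lfloor(n-2)/2\rfloor}$, on each factor whose center is not in the kernel of $\zeta$, and the trivial character on every other factor. Their product is a nonlinear character of $E$ over $\zeta$ of $2$-power degree. Multiplying it by an irreducible character of $B$ over $\zeta$, we obtain a nonlinear irreducible character of the central product $G=EB$ of $2$-power degree. This contradicts (P3).

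\smallskip
Therefore $G=E\times B$, where $E\cong\Alt_n^k$ and $B\cong K$ is abelian.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHP} R.C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} 83 (2001), 532--562.
\bibitem{BBOO} A. Balog, C. Bessenrodt, J.B. Olsson and K. Ono, Prime power degree representations of the symmetric and alternating groups, \emph{J. London Math. Soc.} 64 (2001), 344--356.
\bibitem{BTZ} C. Bessenrodt, H.P. Tong-Viet and J. Zhang, Huppert's Conjecture for alternating groups, arXiv:1502.03425.
\bibitem{BCLP} M. Bianchi, D. Chillag, M.L. Lewis and E. Pacifici, Character degree graphs that are complete graphs, \emph{Proc. Amer. Math. Soc.} 135 (2007), 671--676.
\bibitem{DM} J.D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.
\bibitem{Dolfi} S. Dolfi, Orbits of permutation groups on the power set, \emph{Arch. Math.} 75 (2000), 321--327.
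\bibitem{Fayers} M. Fayers, Weights of multipartitions and representations of Ariki--Koike algebras, \emph{Adv. Math.} 206 (2006), 112--144.
\bibitem{Feit} W. Feit, Extending Steinberg characters, \emph{Contemp. Math.} 153 (1993), 1--9.
\bibitem{Gal} P.X. Gallagher, The number of conjugacy classes in a finite group, \emph{Math. Z.} 118 (1970), 175--179.
\bibitem{GM} M. Garonzi and A. Mar\'oti, On the number of conjugacy classes of a permutation group, \emph{J. Combin. Theory Ser. A} 133 (2015), 251--260.
\bibitem{GPRV} S.P. Glasby, C.E. Praeger, K. Rosa and G. Verret, Bounding the composition length of primitive permutation groups and completely reducible linear groups, \emph{J. London Math. Soc.} 98 (2018), 557--572.
\bibitem{GO} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups, \emph{Trans. Amer. Math. Soc.} 348 (1996), 331--347.
\bibitem{Hupp} B. Huppert, Some simple groups which are determined by the set of their character degrees, I, \emph{Illinois J. Math.} 44 (2000), 828--842.
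\bibitem{Isaacs} I.M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.
\bibitem{IsaacsOrb} I.M. Isaacs, Large orbits in actions of nilpotent groups, \emph{Proc. Amer. Math. Soc.} 127 (1999), 45--50.
\bibitem{KK} M. Khademi and B. Khosravi, Recognition of characteristically simple group $A_5\times A_5$ by character degree graph and order, \emph{Czechoslovak Math. J.} 68 (2018).
\bibitem{Mont} H.L. Montgomery, The analytic principle of the large sieve, \emph{Bull. Amer. Math. Soc.} 84 (1978), 547--567.
\bibitem{MW} A. Moret\'o and T.R. Wolf, Orbit sizes, character degrees and Sylow subgroups, \emph{Adv. Math.} 184 (2004), 18--36.
\bibitem{Nav} G. Navarro, The set of character degrees of a finite group does not determine its solvability, \emph{Proc. Amer. Math. Soc.} 143 (2015), 989--990.
\bibitem{NR} G. Navarro and N. Rizo, Nilpotent and perfect groups with the same set of character degrees, \emph{J. Algebra Appl.} 13 (2014).
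\bibitem{Selberg} A. Selberg, On the normal density of primes in small intervals, and the difference between consecutive primes, \emph{Arch. Math. Naturvid.} 47 (1943), 87--105.
\bibitem{Seress} \'A. Seress, Primitive groups with no regular orbits on the set of subsets, \emph{Bull. London Math. Soc.} 29 (1997), 697--704.
\bibitem{TV} H.P. Tong-Viet, Huppert's Conjecture for finite simple exceptional groups of Lie type, arXiv:2405.07422.
\bibitem{Vas} A.V. Vasil'ev, Arithmetic invariants for finite simple and related groups, arXiv:2608.12783.
\bibitem{Zheng} Zheng, A counterexample to Huppert's conjecture, Hexagon preprint 2610.00529 (2026), as cited by F. Bian and Y. Yang in arXiv:2612.04755.
\end{thebibliography}
\end{document}
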